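\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step #1.}}

\begin{document}

\title[Critical prewetting by monotonicity]{Critical prewetting in the 2d Ising model:\\ a short proof by monotonicity}
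\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the two-dimensional Ising model below its critical temperature, in a box of size $N$ with $-$ spins on the bottom wall, $+$ spins on the other walls, and a magnetic field $h>0$. Ioffe, Ott, Shlosman and Velenik proved that, for $h=\lambda/N$, the rescaled interface converges to a Ferrari--Spohn diffusion. We give a short proof of this theorem. It uses the FKG inequality, exponential decay in the pure phases, and the Brownian bridge limit of an interface with no wall and no field. The key step is a quadratic recursion for a crossing probability. The proof applies whenever $h\to0$ and $Nh^{2/3}\to\infty$, and also in the half-plane.
\end{abstract}

\maketitle

\section{The model and the result}

\subsection{Introduction}

At phase coexistence, a wall that favors one of two phases can be covered by a thick film of that phase. If an external field makes the phase in the film unstable, the film becomes microscopic, and its width diverges again as the field is turned off. This divergence is known as \emph{critical prewetting}. In the planar Ising model with field $h$, the film has width of order $h^{-1/3}$ and correlation length of order $h^{-2/3}$. On these scales, its boundary is described by a diffusion introduced by Ferrari and Spohn~\cite{FS}.

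This picture was first established for random walks above a wall, penalized by the area below them~\cite{HV,ISV}. For the Ising model, Velenik~\cite{V} found the width of the film up to logarithmic factors, and Ganguly and Gheissari~\cite{GG} obtained tail bounds of the correct order for $h=\lambda/N$. In the same regime, Ioffe, Ott, Shlosman and Velenik~\cite{IOSV} proved convergence to the Ferrari--Spohn diffusion. To our knowledge, theirs is the only proof so far. It excludes large droplets in the unstable film, expands the effect of the field on the contour weights, imports an entropic repulsion estimate from~\cite{IOVW}, and factorizes the Ornstein--Zernike weights in order to couple the interface with an area-tilted random walk. Mixing, tightness and convergence of finite-dimensional distributions are then proved for that walk.

The proof given here needs none of these steps, and uses no result of~\cite{IOSV,GG,IOVW}. All that we need to know about interfaces is that, with no wall and no field, they converge to a Brownian bridge~\cite{GI,CIV}. That theorem, which is also an input of~\cite{IOSV}, was proved by Ornstein--Zernike theory, but we use only its statement. The wall and the field are then added by monotonicity. Since the size of the box plays almost no role in the argument, we also obtain the extension to slowly vanishing fields and to the half-plane which is the first open problem listed in~\cite{IOSV}.

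Several ingredients have precedents. That the field is a bounded perturbation in a box of volume $O(1/h)$ is used in~\cite{GG} and in~\cite[Section~4]{IOSV}, and the zero-field bridge limit is applied on the scale $N^{2/3}$ in~\cite{GG}. For level lines of random surfaces, monotone comparison with smaller domains has been combined with Ornstein--Zernike theory to obtain Ferrari--Spohn limits in~\cite{CKL,CL}, and floors are moved inductively in~\cite{CHKS}. The exploration in Lemma~\ref{lem:erase} is standard in Ising percolation~\cite{R}, and quadratic recursions are familiar from finite-size criteria in percolation~\cite{ACCFR}. The main new point is the recursion of Proposition~\ref{prop:boot}. It works at a single scale, and turns a qualitative limit theorem in one mesoscopic rectangle into a bound on the film that holds in all volumes.

\subsection{The model}

Fix $\beta>\beta_{\rm c}$. For a finite set $\Lambda\subset\bbZ^2$, a field $h\ge0$ and $\eta\in\{\pm1\}^{\bbZ^2}$, let $\mu^\eta_{\Lambda,h}$ be the probability measure on configurations $\sigma$ equal to $\eta$ outside $\Lambda$, with weights
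\[
\exp\Bigl(\beta\sum_{\substack{\{i,j\}\cap\Lambda\ne\varnothing\\ \|i-j\|_1=1}}\sigma_i\sigma_j+h\sum_{i\in\Lambda}\sigma_i\Bigr).
\]
\emph{Row $y$} is the set $\bbZ\times\{y\}$. For $a\in\bbZ$, let $\eta^a$ be equal to $+$ on the rows $y\ge a$ and to $-$ on the rows $y<a$. We write $\mu^a_{\Lambda,h}$ when $\eta=\eta^a$, and $\mu^+_{\Lambda,h}$ when $\eta\equiv+$. Rectangles are understood as subsets of $\bbZ^2$, and we set
\[
\bbH=\bbZ\times[0,\infty),\qquad \Lambda_n=[-n,n]^2,\qquad \sfB_N=[-N,N]\times[0,N].
\]
The measure of interest is $\mu^0_{\sfB_N,h}$.

As in~\cite{IOSV}, two sites are \emph{adjacent} if they are nearest neighbors or NW--SE diagonal neighbors. Paths and clusters of $+$ or $-$ spins always refer to this adjacency, which is that of a triangular lattice. The Peierls contours, split so that they do not cut these diagonals, are exactly the boundaries between clusters. Distances are measured in the supremum norm.

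A configuration equal to some $\eta^a$ outside a finite set has two infinite clusters, $\calC^+$ and $\calC^-$, of the indicated signs. The \emph{interface} $\gamma$ is the contour between them. Its envelopes are
\[
\gamma^+(x)=\max\{y:(x,y)\in\calC^-\}+1,\qquad
\gamma^-(x)=\min\{y:(x,y)\in\calC^+\}-1,
\]
extended to real $x$ by linear interpolation. These are the envelopes used in~\cite{IOSV}: the highest site of a column that lies below $\gamma$ borders $\gamma$, so it belongs to $\calC^-$, and symmetrically for $\calC^+$. Note that $\gamma^\pm$ are non-increasing functions of $\sigma$, and that flipping finite clusters does not change $\gamma$.

\subsection{Scaling, Ferrari--Spohn diffusion and the main result}

\subsubsection{The limiting diffusion}
Let $m^*$ be the spontaneous magnetization. Let $\chi=(\tau+\tau'')^{-1}$ be the curvature of the Wulff shape in an axis direction, where $\tau$ is the surface tension as a function of the angle. Fix $\lambda>0$ and set
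\[
\alpha=2\lambda m^*\sqrt\chi,\qquad \varphi(r)=\mathrm{const}\cdot\mathsf{Ai}\bigl((2\alpha)^{1/3}r-\omega_1\bigr),
\]
where $-\omega_1$ is the first zero of the Airy function and $\varphi$ has norm one in $L^2(0,\infty)$. We denote by $\FS$ the law of the stationary Ferrari--Spohn diffusion on $(0,\infty)$. Its generator is $\frac12\psi''+(\varphi'/\varphi)\psi'$ and its invariant density is $\varphi^2$; see Appendix~\ref{app:FS}.

\subsubsection{The scaled interface}
We parametrize the field by a horizontal length scale $\ell>0$:
\begin{equation}\label{eq:scaling}
h=\lambda\ell^{-3/2},\qquad X^\pm_\ell(t)=(\chi\ell)^{-1/2}\gamma^\pm(\ell t).
\end{equation}

\subsubsection{The main result}

\begin{theorem}\label{thm:main}
Let $\beta>\beta_{\rm c}$, $\lambda>0$ and $T>0$. Suppose that $\ell\to\infty$ and $N/\ell\to\infty$, and let $h=\lambda\ell^{-3/2}$. Then the law of $X^+_\ell$ under $\mu^0_{\sfB_N,h}$ converges weakly in $\sfC[-T,T]$ to $\FS$.
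\end{theorem}

For $\ell=N^{2/3}$ we have $h=\lambda/N$ and $X_\ell^+(t)=N^{-1/3}\chi^{-1/2}\gamma^+(N^{2/3}t)$. This case is the main theorem of~\cite{IOSV}. The half-plane is treated in Remark~\ref{rem:half}.

\subsection{Structure of the proof}

We bound the interface stochastically from above and from below by interfaces in \emph{mesoscopic} rectangles, of width $O(\ell)$ and height $O(\sqrt\ell)$. Both bounds are close to $\FS$. No separate proof of tightness is needed (Lemma~\ref{lem:monotone}).

\subsubsection*{Mesoscopic rectangles}
Such a rectangle has volume $O(1/h)$, so the field contributes a bounded density. By a weak law of large numbers, this density is asymptotically an area tilt. The floor and the ceiling are produced by conditioning on an event whose probability stays bounded away from zero. The interface therefore converges to an area-tilted Brownian bridge (Proposition~\ref{prop:rect}), and long bridges of this kind are close to $\FS$ (Proposition~\ref{prop:cont}).

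\subsubsection*{The lower bound}
Freezing to $+$ the spins outside a mesoscopic rectangle lowers the interface. So does lowering the floor by $\delta\sqrt{\chi\ell}$. After these two changes, the endpoints of the interface are away from the floor, and no entropic repulsion estimate is required.

\subsubsection*{The upper bound}
Let $H$ be a large multiple of $\sqrt\ell$, and let $p$ be the probability that $\calC^-$ reaches height $H$ in a given window of width $2H^2$. Consider the two horizontal bands of height $H$ above this level. Each is crossed by a $-$ path with conditional probability at most $2p$, because the worst thing that can lie below a band is a new floor. If one of them is not crossed, the interface is screened from above by $+$ spins. It is then dominated by an interface in a mesoscopic rectangle, which reaches height $H$ in the window with a small probability $q$. This gives
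\[
p\le q+(2p)^2,
\]
where the $p$ on the right refers to lower boxes. Induction on the height of the box yields $p\le 2q$. After excluding overhangs, the same screening gives the upper bound.

\subsection{Open problems}
Our argument gives no rate of convergence. It also relies on monotonicity of the spins, so it does not apply as it stands to Potts models. Finally, we do not treat the box with $-$ spins on all four sides, another problem raised in~\cite{IOSV}, where the $+$ phase is not supplied by the boundary.

\section{Zero-field inputs; monotonicity}

\subsection{Known results}
We use the spatial Markov property and the following three facts.

\begin{enumerate}[label=$\sfP_{\arabic*}$:,ref=$\sfP_{\arabic*}$]
\item\label{P:FKG} \textbf{Monotonicity} (FKG; see~\cite[Chapter~3]{FV}). The measure $\mu^\eta_{\Lambda,h}$ increases stochastically with $\eta$ and with $h$. It increases if some spins are frozen to $+$, and decreases if some are frozen to $-$. We write $\preccurlyeq$ for the stochastic order. Moreover, $m_w:=\mu^+_{\Lambda_w,0}(\sigma_0)$ decreases to $m^*$ as $w\to\infty$.

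\item\label{P:decay} \textbf{Exponential decay}~\cite{CCS}. There are $C_1,c_1>0$ such that, in the infinite-volume $+$ state at $h=0$, a given site lies on a $-$ path of diameter at least $r$ with probability at most $C_1\e^{-c_1r}$. By~\ref{P:FKG}, the same bound holds under every $\mu^+_{\Lambda,h}$ with $h\ge0$.

\item\label{P:bridge} \textbf{Brownian bridge limit} (\cite[Theorem~1.2]{GI} and \cite[Theorem~E and (1.10)]{CIV}; see \cite[Section~1.2]{OV} for the formulation with envelopes). Under $\mu^0_{\Lambda_n,0}$, as $n\to\infty$, the pair $(\chi n)^{-1/2}\bigl(\gamma^+(n\,\cdot),\gamma^-(n\,\cdot)\bigr)$ converges in law, for the uniform topology, to $(B,B)$. Here $B$ is a Brownian bridge from $0$ to $0$ on $[-1,1]$ with unit diffusivity.
\end{enumerate}

\subsection{Two elementary lemmas}
Functions in $\sfC[-T,T]$ are ordered pointwise.

\begin{lemma}\label{lem:monotone}
Let $Y_n,Y$ be random elements of $\sfC[-T,T]$. If $\sfE F(Y_n)\to\sfE F(Y)$ for every continuous non-decreasing $F:\sfC[-T,T]\to[0,1]$, then $Y_n$ converges in law to $Y$.
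\end{lemma}

\begin{proof}
The convergence extends to the linear span of these $F$, which is an algebra containing the constants. Let $\psi$ be continuous and non-increasing, equal to $1$ on $(-\infty,\delta/2]$ and to $0$ on $[\delta,\infty)$. The algebra contains
\[
f\mapsto\psi\bigl(\max(f-f_0)\bigr)\,\psi\bigl(\max(f_0-f)\bigr),
\]
which equals $1$ on the $\delta/2$-ball around $f_0$ and vanishes outside the $\delta$-ball. By separability, the indicator of an open set $O$ is the increasing limit of $1-\prod_{k\le m}(1-F_k)$ for suitable functions $F_k$ of this form. Hence $\liminf\sfP(Y_n\in O)\ge\sfP(Y\in O)$.
\end{proof}

The second lemma describes what happens when the $-$ clusters attached to a set are erased.

\begin{lemma}\label{lem:erase}
Let $\sigma$ have law $\mu^\eta_{\Lambda,h}$ and let $S\subset R\subset\bbZ^2$. Let $A$ be the set of sites joined to $S$ by a $-$ path inside $R$. Let $\bar A$ consist of $S$, $A$ and the sites of $R$ adjacent to $A$. Let $\tilde\sigma$ be obtained from $\sigma$ by flipping $A$. Condition on $A$ and on the spins outside $R$. Then:
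\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tilde\sigma\equiv+$ on $\bar A$, and $\tilde\sigma$ is an Ising configuration in $(\Lambda\cap R)\setminus\bar A$ with field $h$;
\item if $R$ is finite and $\eta\equiv+$ on $R\setminus\Lambda$, the law of $\tilde\sigma$ dominates $\mu^\xi_{R\setminus S,h}$, where $\xi$ is equal to $+$ on $R$ and to $\sigma$ outside $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Specifying $A$ amounts to specifying that $\sigma\equiv-$ on $A$ and $\sigma\equiv+$ on $\bar A\setminus A$. No site of $R\setminus\bar A$ is a neighbor of $A$, so flipping $A$ does not change the boundary condition seen by these sites. This proves~(i). In case~(ii), the law in~(i) is $\mu^\xi_{R\setminus S,h}$ with further spins frozen to $+$.
\end{proof}

\section{Interfaces in mesoscopic rectangles}

In this section, we identify the limit of the interface in a mesoscopic rectangle. For $L>0$, an open interval $I$ bounded from below, and $a\in I$, let $\sfQ^{L,a}_I$ be the law of a Brownian bridge $X$ from $a$ to $a$ on $[-L,L]$, reweighted by
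\[
\1_{\{X(t)\in I\text{ for all }t\}}\exp\Bigl(-\alpha\int_{-L}^LX(t)\,\dd t\Bigr)
\]
and normalized. By dominated convergence, $\sfQ^{L,a}_{(b,u)}\to\sfQ^{L,a}_{(b,\infty)}$ in total variation as $u\to\infty$.

\begin{proposition}\label{prop:rect}
Let $0<T<L$ and $b<a<u$. As $\ell\to\infty$, let $n,b_\ell,a_\ell,u_\ell$ be integers such that $n/\ell\to L$ and $(\chi\ell)^{-1/2}(b_\ell,a_\ell,u_\ell)\to(b,a,u)$. Let $R=[-n,n]\times[b_\ell,u_\ell]$ and $h=\lambda\ell^{-3/2}$. Then the law of $X_\ell^+$ under $\mu^{a_\ell}_{R,h}$ converges weakly in $\sfC[-T,T]$ to $\sfQ^{L,a}_{(b,u)}$.
\end{proposition}

\begin{proof}
By a vertical translation, we may assume that $a_\ell=a=0$. Set $w=\lfloor\ell^{1/4}\rfloor$ and $\sfP=\mu^0_{\Lambda_n,0}$, and note that $R\subset\Lambda_n$ for large $\ell$. By~\ref{P:bridge}, under $\sfP$ the pair $(X_\ell^+,X_\ell^-)$ converges in law to $(X,X)$, where $X$ is a Brownian bridge from $0$ to $0$ on $[-L,L]$, extended by $0$ outside this interval. We shall use that, under $\sfP$ and given $\calC^-$, the sites of $\Lambda_n$ that are neither in $\calC^-$ nor adjacent to it carry a zero-field Ising model with $+$ boundary condition. The symmetric statement holds for $\calC^+$.

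\step{1} \emph{The walls.}
Let $A$ be the union of the $-$ clusters that meet the rows $y>u_\ell$. Let $A'$ be the union of the $+$ clusters that meet the rows $y<b_\ell$. Define
\[
E=\bigl\{A\text{ lies in the rows }y>u_\ell-w+1\bigr\}\cap\bigl\{A'\text{ lies in the rows }y<b_\ell+w-1\bigr\}.
\]
On $E$, the sets $A$ and $A'$ are finite, so that $\gamma^+\le u_\ell+1$ and $\gamma^-\ge b_\ell-1$ everywhere. Conversely, these two inequalities imply $E$ unless some finite cluster has diameter at least $w$. Conditioning on $\calC^-$ or on $\calC^+$ and using~\ref{P:decay}, we see that such a cluster exists with probability $O(n^2\e^{-c_1w})=o(1)$. The maximum and the minimum of $X$ have no atoms, so under $\sfP$
\begin{equation}\label{eq:walls}
(X_\ell^+,\1_E)\Longrightarrow\bigl(X,\1_{\{b<X<u\}}\bigr).
\end{equation}

\step{2} \emph{The field.}
Let $U^+$ be the set of sites of $R$ that lie above the graph of $\gamma^+$, at distance more than $w+1$ from $\calC^-\cup\Lambda_n^{\rm c}$. This set is determined by $\calC^-$. By~\ref{P:FKG}, $\sfE(\sigma_i\mid\calC^-)\ge m^*$ for $i\in U^+$. Let $i,j\in U^+$ be at distance more than $2w+1$. Given all spins outside $i+\Lambda_w$ and $j+\Lambda_w$, the spins $\sigma_i,\sigma_j$ are independent, with means in $[-m_w,m_w]$. Hence $\sfE(\sigma_i\sigma_j\mid\calC^-)\le m_w^2$. Expanding the square, we get
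\[
\sfE\Bigl[\Bigl(\sum_{i\in U^+}(\sigma_i-m^*)\Bigr)^2\Bigr]\le|R|^2\bigl(m_w^2-(m^*)^2\bigr)+4|R|(4w+3)^2=o(|R|^2).
\]
The same holds, with $-m^*$ in place of $m^*$, for the set $U^-$ defined symmetrically using $\gamma^-$ and $\calC^+$.

The error terms in the rest of this step are in $\sfP$-probability. Since $(X_\ell^+,X_\ell^-)\Rightarrow(X,X)$, each site of $R\setminus(U^+\cup U^-)$ is within distance $w+2$ of a vertical side of $R$, or within vertical distance $o(\sqrt\ell)$ of the graph of $\gamma^+$. There are $o(\ell^{3/2})$ such sites. On $E$, we also have $|U^-|=\sum_{|x|\le n}(\gamma^+(x)-b_\ell)+o(\ell^{3/2})$. As $h|R|$ is bounded, it follows that, on $E$,
\begin{equation}\label{eq:field}
h\sum_{i\in R}\sigma_i=hm^*\bigl(|R|-2|U^-|\bigr)+o(1)=c_\ell-\alpha\int_{-L}^LX_\ell^+(t)\,\dd t+o(1),
\end{equation}
where $c_\ell$ is deterministic and bounded.

Let $\rho$ be the probability measure whose density with respect to $\sfP$ is proportional to $\1_E\exp(h\sum_{i\in R}\sigma_i)$. The exponent is uniformly bounded. By~\eqref{eq:walls} and~\eqref{eq:field}, the law of $X_\ell^+$ under $\rho$ converges to $\sfQ^{L,0}_{(b,u)}$.

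\step{3} \emph{Comparison.}
Sample $\sigma$ from $\rho$, flip $A$ and $A'$, and denote the law of the result by $\tilde\rho[b_\ell,u_\ell]$. Only finite clusters are flipped, so the interface is unchanged. Let $\bar A$ consist of the rows $y>u_\ell$, the set $A$ and the sites adjacent to $A$. Define $\bar A'$ symmetrically. The event $E$ depends only on $(A,A')$. On $E$, the set $\bar A$ lies in the rows $y>u_\ell-w$, and $\bar A'$ lies in the rows $y<b_\ell+w$.

Exactly as in Lemma~\ref{lem:erase}(i), given $(A,A')$ the flipped configuration is $+$ on $\bar A$, is $-$ on $\bar A'$, and is an Ising configuration with field $h$ in $R\setminus(\bar A\cup\bar A')$. Write $\mu[y,y']=\mu^0_{[-n,n]\times[y,y'],h}$. By~\ref{P:FKG},
\[
\mu[b_\ell+w,u_\ell]\preccurlyeq\tilde\rho[b_\ell,u_\ell]\preccurlyeq\mu[b_\ell,u_\ell-w].
\]
Applying this with shifted walls gives
\[
\tilde\rho[b_\ell,u_\ell+w]\preccurlyeq\mu[b_\ell,u_\ell]\preccurlyeq\tilde\rho[b_\ell-w,u_\ell].
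\]
Since $w=o(\sqrt\ell)$, Step~2 shows that $X_\ell^+$ converges to $\sfQ^{L,0}_{(b,u)}$ under both outer measures. As $X_\ell^+$ is monotone in $\sigma$, Lemma~\ref{lem:monotone} concludes the proof.
\end{proof}

The following statement about Brownian motion is proved in Appendix~\ref{app:FS}.

\begin{proposition}\label{prop:cont}
\textup{(i)} Let $L\to\infty$, and let $a=a(L)$ be bounded away from $0$, with $a=O(\sqrt L)$. Then the total variation distance between the restrictions of $\sfQ^{L,a}_{(0,\infty)}$ and of $\FS$ to $[-L/2,L/2]$ tends to $0$.

\textup{(ii)} $\FS\bigl(\max_{|t|\le\chi K^2}X(t)\ge K\bigr)\to0$ as $K\to\infty$.
\end{proposition}

In particular, if we set
\begin{equation}\label{eq:QK}
\sfQ_K=\sfQ^{2\chi K^2,\,3K}_{(0,\infty)},\qquad
\epsilon_K=\frac1K+\sfQ_K\Bigl(\max_{|t|\le\chi K^2}X(t)\ge K\Bigr),
\end{equation}
then $\epsilon_K\to0$ as $K\to\infty$.

\section{Localization of $\gamma$ on the scale $h^{-1/3}$}

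In this section, we bound the height of the interface under $\mu^0_{\Lambda,h}$, uniformly in finite $\Lambda\subset\bbH$. Given an integer $H\ge1$, we write $W=H^2$. We denote by $\sfV(r;y,y')$ the event that a $-$ path inside $[-r,r]\times[y,y']$ joins row $y$ to row $y'$.

\subsection{The hanging interface}
Let
\[
R_H=[-2W,2W]\times[0,3H],\qquad \nu_{H,h}=\mu^{3H}_{[-2W,2W]\times[0,3H-1],\,h}.
\]
Under $\nu_{H,h}$, the boundary spins are $+$ on the top side and $-$ on the three other sides. The interface hangs from the two top corners, and the field pushes it down. Define
\[
q(H,h)=\nu_{H,h}\bigl(\gamma^+(x)\ge H\text{ for some }|x|\le W\bigr).
\]

\begin{lemma}\label{lem:hang}
Fix $K>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\ell\to\infty$, $H/\sqrt{\chi\ell}\to K$ and $h=\lambda\ell^{-3/2}$. Then $\limsup\nu_{H,h}(F(X_\ell^+))\le\sfQ_K(F)$ for every bounded, non-decreasing, upper semicontinuous $F$ on $\sfC[-\chi K^2,\chi K^2]$.
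\item There is $H_0(K)$ such that $q(H,h)\le\epsilon_K$ whenever $H\ge H_0(K)$ and $hH^3\ge\lambda\chi^{3/2}K^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u>3K$ and $u_\ell=\lfloor u\sqrt{\chi\ell}\rfloor$. The measure $\nu_{H,h}$ is obtained from $\mu^{3H}_{[-2W,2W]\times[0,u_\ell],h}$ by freezing the rows $y\ge3H$ to $+$, which lowers the interface. By Proposition~\ref{prop:rect}, the $\limsup$ in~(i) is at most $\sfQ^{2\chi K^2,3K}_{(0,u)}(F)$. Letting $u\to\infty$ proves~(i).

For~(ii), apply~(i) with $\ell=H^2/(\chi K^2)$ and with $F$ the indicator of the event in~\eqref{eq:QK}. This proves the claim when $hH^3=\lambda\chi^{3/2}K^3$. By~\ref{P:FKG}, $q(H,h)$ is non-increasing in $h$.
\end{proof}

\begin{lemma}\label{lem:screen}
Let $\Lambda\subset\bbH$ be finite. One can couple $\sigma\sim\mu^0_{\Lambda,h}$ and $\sigma'\sim\nu_{H,h}$ so that, if $\sigma\notin\sfV(2W;H,3H)$, then
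\[
\calC^-(\sigma)\cap\bigl([-2W,2W]\times[0,H]\bigr)\subset\calC^-(\sigma').
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:erase}(ii) with $R=R_H$ and with $S$ its top row. Whatever the spins outside $R_H$ are, $\mu^\xi_{R_H\setminus S,h}$ dominates $\nu_{H,h}$ on $R_H$. So there is a coupling in which $\tilde\sigma\ge\sigma'$ on $R_H$.

Suppose that $\sigma\notin\sfV(2W;H,3H)$. Let $z$ belong to the set on the left, and let $D$ be its $-$ cluster inside $R_H$ for $\sigma$. Then $D$ does not meet $S$. It is therefore not erased, and $\sigma'\equiv-$ on $D$. Since $z\in\calC^-(\sigma)$, the set $D$ reaches the boundary of $R_H$, necessarily on the bottom row or on a vertical side, below row $3H$. There it is adjacent to the frozen $-$ spins of $\sigma'$. Hence $z\in\calC^-(\sigma')$.
\end{proof}

\subsection{The recursion}

\begin{proposition}\label{prop:boot}
Suppose that $q=q(H,h)\le\frac1{16}$. Then, for every finite $\Lambda\subset\bbH$ and all integers $y\ge0$, $j\ge1$,
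\begin{align}
\mu^0_{\Lambda,h}\bigl(\calC^-\text{ meets }[-W,W]\times\{H-1\}\bigr)&\le2q,\label{eq:window}\\
\mu^0_{\Lambda,h}\bigl(\sfV(2W;y,y+jH-1)\bigr)&\le(4q)^j.\label{eq:cross}
\end{align}
\end{proposition}

\begin{proof}
The \emph{height} of $\Lambda$ is the least $m\ge0$ such that $\Lambda$ lies below row $m$. We prove~\eqref{eq:window} by induction on $m$. If $m=0$, then $\Lambda$ is empty and the probability is zero. Let $\Lambda$ have height $m\ge1$, and assume~\eqref{eq:window} for all sets of smaller height. We claim that, for $y\ge1$,
\begin{equation}\label{eq:band}
\mu^0_{\Lambda,h}\bigl(\sfV(2W;y,y+H-1)\bigm|\text{spins below row }y\bigr)\le4q.
\end{equation}
The event is non-increasing, so the worst case is that all spins below row $y$ are $-$. After a downward translation by $y$, the conditional measure is then $\mu^0_{\Lambda',h}$, where $\Lambda'=(\Lambda-(0,y))\cap\bbH$ has height less than $m$. The translated crossing starts next to the floor, so its upper end is a site of $\calC^-$ in $[-2W,2W]\times\{H-1\}$. This segment is covered by two translates of the window in~\eqref{eq:window}. The induction hypothesis, applied to two horizontal translates of $\Lambda'$, gives~\eqref{eq:band}.

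The event $\sfV(2W;H,3H)$ implies both $\sfV(2W;H,2H-1)$ and $\sfV(2W;2H,3H-1)$, and the first of these depends only on the spins below row $2H$. By~\eqref{eq:band}, $\sfV(2W;H,3H)$ has probability at most $(4q)^2$. Lemma~\ref{lem:screen} now gives
\[
\mu^0_{\Lambda,h}\bigl(\calC^-\text{ meets }[-W,W]\times\{H-1\}\bigr)\le q+(4q)^2\le2q,
\]
which completes the induction.

With~\eqref{eq:window} known for all $\Lambda$, the proof of~\eqref{eq:band} applies to all $y\ge0$. Using~\eqref{eq:band} in $j$ consecutive bands yields~\eqref{eq:cross}.
\end{proof}

\subsection{Control of overhangs}
The bound~\eqref{eq:window} leaves open the possibility that $\calC^-$ rises far away and then passes over the window. We exclude this next.

\begin{proposition}\label{prop:height}
There is a sequence $\delta_H\to0$, depending only on $\beta$, with the following property. Suppose that $q(H',h)\le\epsilon\le\frac1{16}$ for all $H'\ge H$. Then, for every finite $\Lambda\subset\bbH$,
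\[
\mu^0_{\Lambda,h}\bigl(\gamma^+(x)>H\text{ for some integer }|x|\le W/4\bigr)\le6\epsilon+\delta_H.
\]
\end{proposition}

\begin{proof}
For $k\ge0$, set $W_k=4^kW$ and $y_k=4^kH$, and let
\[
D_k=\bigl\{\calC^-\text{ meets }[-W_k/4,W_k/4]\times[y_k,\infty)\bigr\},\qquad
T_k=[-W_k,W_k]\times[0,y_{k+1}].
\]
We have to bound the probability of $D_0$. As $\Lambda$ is finite, $D_k$ cannot occur for large $k$. It therefore suffices to sum the probabilities of the events $D_k\setminus D_{k+1}$.

On $D_k\setminus D_{k+1}$, pick $z\in\calC^-$ with $|z_1|\le W_k/4$ and $y_k\le z_2<y_{k+1}$. The $-$ cluster of $z$ inside $T_k$ does not meet the top row of $T_k$, since $D_{k+1}$ fails. There are two cases.

If this cluster meets the bottom row, then $\sfV(W_k;0,y_k)$ occurs. Apply~\eqref{eq:cross} with $H'=2^kH$ in place of $H$, so that $(H')^2=W_k$, and with $j=2^k$. The probability of this case is at most $(4\epsilon)^{2^k}$, and these bounds sum to at most $6\epsilon$.

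Otherwise, the cluster must reach a vertical side of $T_k$, so its diameter is at least $W_k/2$. Apply Lemma~\ref{lem:erase}(ii) with $R=T_k$ and with $S$ the union of its top and bottom rows. The cluster is not erased. The probability of this case is thus at most
\[
\max_\xi\ \mu^\xi_{T_k\setminus S,h}\bigl(T_k\setminus S\text{ contains a $-$ path of diameter at least }W_k/2\bigr),
\]
where $\xi\equiv+$ on $S$. Such a boundary condition differs from $+$ across at most $2y_{k+1}$ edges, so $\mu^\xi_{T_k\setminus S,h}$ has density at most $\e^{8\beta y_{k+1}}$ with respect to $\mu^+_{T_k\setminus S,h}$, as a measure on the spins in $T_k\setminus S$. By~\ref{P:decay}, the total contribution of the second case is at most
\[
\delta_H:=\sum_{k\ge0}C_1|T_k|\exp\bigl(32\beta\,4^kH-\tfrac12c_1\,4^kH^2\bigr).
\]
This is finite for large $H$ and tends to $0$ as $H\to\infty$.
\end{proof}

\section{Proof of the main result}

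Write $\mu=\mu^0_{\sfB_N,h}$, and let $F:\sfC[-T,T]\to[0,1]$ be continuous and non-decreasing. By Lemma~\ref{lem:monotone}, it suffices to show that $\mu(F(X_\ell^+))\to\FS(F)$.

\subsection{Lower bound}
Fix $L>T$ and $\delta,u>0$. Set $n=\lfloor L\ell\rfloor$, $b_\ell=-\lfloor\delta\sqrt{\chi\ell}\rfloor$ and $u_\ell=\lfloor u\sqrt{\chi\ell}\rfloor$. Since $N/\ell\to\infty$, the box $\sfB_N$ eventually contains $[-n,n]\times[0,u_\ell]$. By~\ref{P:FKG},
\[
\mu\preccurlyeq\mu^0_{[-n,n]\times[0,u_\ell],h}\preccurlyeq\mu^0_{[-n,n]\times[b_\ell,u_\ell],h}.
\]
Indeed, the middle measure is obtained from the first by freezing spins to $+$, and from the last by freezing spins to $-$. Apply Proposition~\ref{prop:rect} to the last measure, and then let $u\to\infty$. This gives
\[
\liminf\mu\bigl(F(X_\ell^+)\bigr)\ge\sfQ^{L,0}_{(-\delta,\infty)}(F)=\sfQ^{L,\delta}_{(0,\infty)}\bigl(F(X-\delta)\bigr).
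\]
By Proposition~\ref{prop:cont}(i), the right-hand side tends to $\FS(F(X-\delta))$ as $L\to\infty$. Letting $\delta\to0$, we obtain $\liminf\mu(F(X_\ell^+))\ge\FS(F)$.

\subsection{Upper bound}
Fix $K$ so large that $\epsilon_K\le\frac1{16}$ and $\chi K^2>4T$, and set $H=\lceil K\sqrt{\chi\ell}\,\rceil$. Then $hH^3\ge\lambda\chi^{3/2}K^3$. By Lemma~\ref{lem:hang}(ii), for large $\ell$ we have $q(H',h)\le\epsilon_K$ for all $H'\ge H$.

Couple $\sigma\sim\mu$ and $\sigma'\sim\nu_{H,h}$ as in Lemma~\ref{lem:screen}. By~\eqref{eq:cross}, the event $\sfV(2W;H,3H)$ has probability at most $(4\epsilon_K)^2\le\epsilon_K$. By Proposition~\ref{prop:height}, outside a further event of probability at most $6\epsilon_K+\delta_H$, the highest site of $\calC^-(\sigma)$ in each column $|x|\le W/4$ lies below row $H$. Outside both events, each of these sites belongs to $\calC^-(\sigma')$: this is Lemma~\ref{lem:screen} for a site in $\bbH$, and is trivial for a site in row $-1$. Since $W/4\ge\chi K^2\ell/4>T\ell+1$ for large $\ell$, we conclude that $X_\ell^+(\sigma)\le X_\ell^+(\sigma')$ on $[-T,T]$ with probability at least $1-7\epsilon_K-\delta_H$. Lemma~\ref{lem:hang}(i) then gives
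\[
\limsup\mu\bigl(F(X_\ell^+)\bigr)\le\sfQ_K(F)+7\epsilon_K.
\]
By Proposition~\ref{prop:cont}, the right-hand side tends to $\FS(F)$ as $K\to\infty$. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rem:half}
For fixed $h>0$, the measures $\mu^0_{\sfB_N,h}$ decrease, as $N\to\infty$, to a half-plane state. In a monotone coupling, the cluster $\calC^-$ of the lower half-plane and its envelope $\gamma^+$ increase to those of the limiting configuration. The limiting envelope is almost surely finite, by Proposition~\ref{prop:height} and the fact that $q(H,h)\to0$ as $H\to\infty$ (Lemma~\ref{lem:hang}(ii)). For each $\ell$, choose $N\ge\ell^2$ so large that the two envelopes agree on $[-T\ell,T\ell]$ with probability at least $1-1/\ell$. Theorem~\ref{thm:main} then shows that $X_\ell^+$ also converges to $\FS$ under the half-plane state, as $h\downarrow0$.
\end{remark}

\appendix

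\section{Ferrari--Spohn diffusion and area-tilted bridges}\label{app:FS}

We recall the standard spectral description of $\FS$ (see~\cite{FS,ISV}) and deduce Proposition~\ref{prop:cont}. The operator $\calL=\frac12\frac{\dd^2}{\dd r^2}-\alpha r$ on $L^2(0,\infty)$, with Dirichlet condition at $0$, has simple discrete spectrum. Its top eigenfunction is $\varphi$. Let $-E_0<0$ be the top eigenvalue and $g>0$ the spectral gap. The function $\varphi$ is positive on $(0,\infty)$ and bounded, and the asymptotics of $\mathsf{Ai}$ show that $-\log\varphi(r)$ is of order $r^{3/2}$ as $r\to\infty$.

Let $p_t$ be the heat kernel, and let $\sfE^t_{x,y}$ be the expectation for a Brownian bridge from $x$ to $y$ on an interval of length $t$. For a bounded path functional $G$ and $x,y>0$, set
\[
k_t[G](x,y)=\e^{E_0t}p_t(x,y)\,\sfE^t_{x,y}\Bigl[G(X)\,\1_{\{X>0\}}\,\e^{-\alpha\int X}\Bigr].
\]
By the Feynman--Kac formula, $k_t:=k_t[1]$ is the kernel of $\e^{t(\calL+E_0)}$. This operator is a self-adjoint contraction which fixes $\varphi$ and has norm $\e^{-gt}$ on $\varphi^\perp$. The Ferrari--Spohn diffusion is the Markov process with transition density $k_t(x,y)\varphi(y)/\varphi(x)$. Thus, if $G$ depends on the path in an interval of length $t$,
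\begin{equation}\label{eq:FS}
\FS(G)=\langle\varphi,k_t[G]\varphi\rangle.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
(i) Let $f=k_{L/2}(a,\cdot)/\varphi(a)$. If $G$ depends on the path in $[-L/2,L/2]$, the Markov property gives
\[
\sfQ^{L,a}_{(0,\infty)}(G)=\frac{\langle f,k_L[G]f\rangle}{\langle f,k_Lf\rangle}.
\]
The function $k_1(a,\cdot)\le\e^{E_0}p_1(a,\cdot)$ has $L^2$ norm at most $\e^{E_0}$, and its inner product with $\varphi$ is $\varphi(a)$. Applying $k_{L/2-1}$ to it, we get
\[
\theta:=\|f-\varphi\|_2\le\frac{\e^{E_0-g(L/2-1)}}{\varphi(a)}.
\]
This tends to $0$, because $-\log\varphi(a)=O(L^{3/4})$. If $|G|\le1$, then $|k_L[G]|\le k_L$ pointwise, so $k_L[G]$ is a contraction and
\[
\bigl|\langle f,k_L[G]f\rangle-\langle\varphi,k_L[G]\varphi\rangle\bigr|\le\theta(2+\theta).
\]
Using this for the numerator and for the denominator, together with~\eqref{eq:FS}, proves~(i).

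(ii) Let $\sfP_x$ be the law of a Brownian motion started at $x$. By~\eqref{eq:FS} and the reflection principle,
\[
\FS\Bigl(\max_{[0,1]}X\ge K\Bigr)\le\e^{E_0}\|\varphi\|_\infty\int_0^\infty\varphi(x)\,\sfP_x\Bigl(\max_{[0,1]}X\ge K\Bigr)\dd x
\le C\Bigl(\e^{-K^2/8}+\int_{K/2}^\infty\varphi(x)\,\dd x\Bigr).
\]
The right-hand side is $O(\e^{-K})$. Stationarity and a union bound over $O(K^2)$ unit intervals give~(ii).
\end{proof}

\end{document}
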